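\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Refined holonomic approximation by staggered corrugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \'Alvarez-Gavela's holonomic approximation lemmas for $l$-holonomic and $\perp$-holonomic sections, including their parametric and relative forms. Locally the approximation is given by one formula, which ignores the shape of the polyhedron. It fails only inside finitely many small disjoint convex sets, and a radial flow moves the polyhedron out of the way. The argument does not use the classical holonomic approximation lemma, which it reproves, and it applies to every closed nowhere dense subset.
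\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Classical holonomic approximation}
Let $\pi:X\to M$ be a fibre bundle over a manifold $M$ without boundary, of dimension $m\geq1$. Let $X^{(r)}\to M$ be its bundle of $r$-jets, $r\geq 1$. A section of $X^{(r)}$ is \emph{holonomic} if it is the $r$-jet $j^rf$ of a section $f$ of $X$. Manifolds, sections and hyperplane fields are smooth, and $Op(A)$ stands for some open neighborhood of $A$.

The holonomic approximation lemma of Eliashberg and Mishachev \cite{EM01}, \cite{CEM24} concerns an arbitrary section $s$ of $X^{(r)}$ and a polyhedron $K\subset M$ of positive codimension. It provides a $C^0$-small isotopy $F_t$ of $M$ and a holonomic section over $Op\big(F_1(K)\big)$ which is $C^0$-close to $s$. It gives no information away from $F_1(K)$.

\subsection{The refined lemmas}
Motivated by Lagrangian and Legendrian embeddings, \'Alvarez-Gavela \cite{AG18} showed that a part of $s$ which is already holonomic can be kept under control on the whole of $M$. He considers two kinds of quotients of $X^{(r)}$. The first is $X^{(l)}$, for $0\leq l<r$. The second is Gromov's bundle $X^\perp$, which depends on a hyperplane field $\tau\subset TM$. Two germs $f,g$ at $x$ define the same point of $X^\perp$ if $j^{r-1}f$ and $j^{r-1}g$ have the same value at $x$ and the same derivative along $\tau_x$.

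We let the symbol $\star$ stand for either $l$ or $\perp$. We write $X^\star$ for the quotient, and $s^\star$, $j^\star f$ for the projections of $s$, $j^rf$ to it. The section $s$ is \emph{$\star$-holonomic} if $s^\star=j^\star f$ for some $f$. Necessarily $f=s^{(0)}$.

We work with parameters from the outset. Fix a compact manifold $Z$ of dimension $q$, which may have boundary and may be a point, and put $P=Z\times M$. Sections and hyperplane fields depend smoothly on $z\in Z$, while jets are taken in the direction of $M$ only. An \emph{isotopy} will always be a smooth family of diffeomorphisms of $P$ of the form $F_t(z,x)=\big(z,F^z_t(x)\big)$, $t\in[0,1]$, with $F_0=id$.

\begin{definition}
A closed subset $K\subset P$ is \emph{thin} if each slice $K_z=\{x:(z,x)\in K\}$ is nowhere dense in $M$.
\end{definition}

Isotopies take thin sets to thin sets. The fibered polyhedra of positive codimension of \cite{AG18} are thin, since their slices are polyhedra of positive codimension.

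\begin{theorem}[refined holonomic approximation]\label{main}
Let $K\subset P$ be thin, let $V$ be an open neighborhood of $K$ and let $A\subset P$ be a closed set containing $\partial Z\times M$. Let $s$ be a family of $\star$-holonomic sections of $X^{(r)}$ which is holonomic on $Op(A)$. Then there are an isotopy $F_t$ and a family $\hat s$ of holonomic sections, defined on all of $M$, with the following properties.
\begin{itemize}
\item $\hat s$ is $C^0$-close to $s$ on $Op\big(F_1(K)\big)$.
\item $\hat s^\star$ is $C^0$-close to $s^\star$ on all of $P$.
\item $F_t$ is $C^0$-close to the identity.
\item $F_t=id$ and $\hat s^\star=s^\star$ outside $V$. In particular $F_1(K)\subset V$.
\item $F_t=id$ and $\hat s=s$ on $Op(A)$.
\end{itemize}
\end{theorem}

\begin{remark} $ $
\begin{enumerate}
\item Closeness means closeness within any prescribed positive continuous function on $P$, for any prescribed Riemannian metrics. Neither $M$ nor $K$ need be compact.
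\item When $Z$ is a point and $K$ is a polyhedron, this is \cite[Theorems 1.5 and 1.8]{AG18}, in relative form. The parametric versions \cite[Theorems 1.11 and 1.12]{AG18}, also relative to a closed set $A_0\subset M$, follow by taking $A=(Z_0\times M)\cup(Z\times A_0)$ for a small closed collar $Z_0$ of $\partial Z$. The case $l=0$ contains the classical lemma.
\item It is remarked in \cite{AG18} that for $\star=\,\perp$ the isotopy can be made to almost preserve $\tau$. This is not needed for Theorem \ref{main}, but we recover it in Section \ref{parallel}.
\end{enumerate}
\end{remark}

\subsection{Idea of the proof}
The basic case is a jet which vanishes except for one pure derivative, whose prescribed value is $\partial_1^rh=v(x)$. Let $\gamma$ be a periodic function with $\gamma^{(r)}=1$ outside a short interval in each period. For small $\kappa$, the corrugation $h=\kappa^rv(x)\gamma(x_1/\kappa)$ has nearly the right $r$-jet, except near a family of parallel hyperplanes. In general $K$ cannot avoid these hyperplanes. We therefore chop up $h$ by a partition of unity at a scale $\delta\gg\kappa$, and we give each piece its own phase. This has almost no effect on the other derivatives, but it breaks the hyperplanes into small \emph{disjoint} discs. A nowhere dense set can be pushed off each disc separately, whatever its position.

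Section \ref{reduction} reduces Theorem \ref{main} to a local statement, Lemma \ref{local}, which is proved in Section \ref{model}. Nothing beyond partitions of unity, tubular neighborhoods and flows of vector fields is assumed.

\subsection{Relation to earlier work}
The proof in \cite{AG18} begins by choosing how to wiggle $K$ and then interpolates Taylor polynomials along the wiggles, as in \cite{EM01}. It requires an induction over the skeleton of $K$ and a separate construction where $\tau$ is almost tangent to $K$. Elsewhere it requires a piecewise constant approximation of $\tau$, protected by bounds on the derivatives of the isotopies, and estimates for a cutoff function adapted to the wiggles. None of these steps occurs here, because we construct the section first and the isotopy afterwards. It is noted in \cite{AG18} that the $l$-holonomic case could also be reached by extending the classical construction. We know of no other proof of the $\perp$-holonomic case. Massot and Theilli\`ere \cite{MT21} deduce the classical lemma for $r=1$, one cell at a time, from Gromov's theorem on ample relations.

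Several of our ingredients are borrowed. The reductions of Section \ref{reduction} treat one order and one pure derivative at a time, with successively smaller isotopies. They are adapted from \cite[Sections 2 and 3]{AG18}, and the decomposition into pure derivatives goes back to Gromov \cite{G86}, see also \cite{S98}. Corrugations are the basic tool of convex integration; for a form without integrals see \cite{T19}. Prescribing the top derivative off an exceptional set is the theme of the Lusin type theorems \cite{A91}, \cite{F12}, where that set has small measure. Confining a defect to small disjoint balls is familiar from wrinkling \cite{EM97}, and shifting concentrated building blocks to separate their supports is familiar from Mikado flows \cite{DS17}. Our contribution is the proof of Lemma \ref{local} by staggered phases.

\section{Reduction to a local model}\label{reduction}

\subsection{Linearization}
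We fix a product metric on $P$ which is complete along $M$. For a vector bundle $E\to P$, let $J^rE\to P$ be the vector bundle of $r$-jets in the direction of $M$. We give it a bundle metric, and we give its quotients $J^\star E$ the quotient metrics. Supports are always closed subsets of $P$.

\begin{theorem}[linear version]\label{linear}
Let $K\subset P$ be thin and let $\varepsilon:P\to(0,1]$ be continuous. Let $\sigma$ be a section of $J^rE$ with $\sigma^\star=0$, supported in an open set $\Omega\subset P\setminus\partial P$. Then there are a section $h$ of $E$ and an isotopy $F_t$, both supported in $\Omega$, with the following properties.
\begin{enumerate}
\item[(a)] $|j^rh-\sigma|<\varepsilon$ on $F_1(K)$, and hence on $Op\big(F_1(K)\big)$.
\item[(b)] $|j^\star h|<\varepsilon$ on $P$.
\item[(c)] $\dist\big(F_t(p),p\big)<\varepsilon(p)$ for all $p$ and $t$.
\end{enumerate}
\end{theorem}

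\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{linear}]
Put $f=s^{(0)}$ and $E=f^*\ker d\pi$. A fibrewise tubular neighborhood of $f$ is an open embedding $E\to Z\times X$ over $P$ which takes the zero section to $f$. It induces open embeddings of the jet bundles, under which $s$ corresponds to a section $\sigma$ of $J^rE$. The hypotheses say that $\sigma^\star=0$ and that $\sigma=0$ on $Op(A)$.

Choose a function $\chi$ supported in $V$ and equal to $1$ on a neighborhood $V'$ of $K$. Apply Theorem \ref{linear} to $\chi\sigma$ and $\Omega=V\setminus A$, with $\varepsilon$ so small that (c) forces $F_1(K)\subset V'$. Let $\hat s$ correspond to $j^rh$. The last two properties in Theorem \ref{main} hold because $h$ and $F_t$ are supported in $\Omega$. The first three follow from (a), (b), (c) for small enough $\varepsilon$, since every neighborhood of a section of a vector bundle contains a tube of positive continuous radius around it.
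\end{proof}

\subsection{The local statement}
The kernel of $J^rE\to J^{r-1}E$ is the bundle of symmetric $r$-linear forms on $TM$ with values in $E$. For a covector $\alpha$ and $v\in E$, we write $\alpha^r\otimes v$ for the form $(\xi_1,\dots,\xi_r)\mapsto\alpha(\xi_1)\cdots\alpha(\xi_r)v$. The kernel of $J^rE\to J^\perp E$ consists of the symmetric forms which vanish as soon as one argument lies in $\tau$. These are the forms $\alpha^r\otimes v$ with $\ker\alpha=\tau$.

By a \emph{chart} we mean an open set $U$ with compact closure in a product coordinate domain of $P\setminus\partial P$ over which $E$ is trivialized. We call a section \emph{primitive in $U$} if it equals $\alpha^r\otimes v$, where $\alpha$ is a nowhere zero covector field on $U$ and $v$ is a section of $E$ with compact support in $U$.

\begin{lemma}[local approximation]\label{local}
Let $\sigma$ be primitive in a chart $U$, let $K\subset P$ be thin and let $\varepsilon>0$. Then there are a section $h$ of $E$, an isotopy $F_t$ and a function $\lambda:P\to\bR$ with the following properties.
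\begin{itemize}
\item $h$, $F_t$ and $\lambda-1$ have compact support in $U$.
\item $|j^rh-\lambda\sigma|<\varepsilon$ on $P$.
\item $F_1(K)$ is disjoint from $\supp(\lambda-1)$.
\item $F_t$ moves every point by less than $\varepsilon$.
\end{itemize}
\end{lemma}

In the rest of this section we deduce Theorem \ref{linear} from this lemma.

\subsection{The cases $\star=\,\perp$ and $\star=r-1$}\label{sum}
In both cases we can write $\sigma=\sum_{i\geq1}\sigma_i$, where $\sigma_i^\star=0$, each $\sigma_i$ is primitive in a chart $U_i\subset\Omega$, and the $U_i$ form a locally finite family in $P$. For $\star=\,\perp$, use a partition of unity subordinate to charts on which $\tau$ is co-orientable. For $\star=r-1$, use a partition of unity and expand each piece in a basis of the symmetric $r$-forms on $\bR^m$ consisting of $r$-th powers of covectors. Such a basis exists because a symmetric form which vanishes on the diagonal is zero.

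Put $\varepsilon_i=2^{-i-1}\min\{\varepsilon(p):\dist(p,U_i)\leq1\}$ and $K^0=K$. For $i=1,2,\dots$ in turn, apply Lemma \ref{local} to $\sigma_i$ and $K^{i-1}$ to obtain $h_i$, $F^i_t$, $\lambda_i$, and set
\[
K^i=F^i_1(K^{i-1}),\qquad c_i=\min\big\{1,\ \dist\big(K^i,\supp(\lambda_i-1)\big)\big\}>0 .
\]
The accuracy that we demand at the $i$-th step is $\min\{\varepsilon_i,2^{-i}c_1,\dots,2^{-i}c_{i-1}\}$.

The composition $G^i_t=F^i_t\circ\dots\circ F^1_t$ moves points by less than $1$. Hence $G^i_t(p)=G^{i-1}_t(p)$ unless $\dist(p,U_i)\leq1$, and in that case $\varepsilon_i\leq2^{-i-1}\varepsilon(p)$. So the sequence $G^i_t$ is eventually constant on each compact set, and its limit $F_t$ satisfies (c). The map $F_t$ is an injective local diffeomorphism. It is onto because each point is fixed by all but finitely many $F^i_t$. Thus it is an isotopy.

Let $h=\sum h_i$. Both $h$ and $F_t$ are supported in $\Omega$, and
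\[
\Big|\,j^rh-\sum_i\lambda_i\sigma_i\,\Big|<\varepsilon\quad\text{on }P .
\]
This gives (b), because $(\lambda_i\sigma_i)^\star=0$. The isotopies that come after the $i$-th move points by at most $c_i/2$ in total. Therefore every $\lambda_i$ equals $1$ on $F_1(K)$, which gives (a).

\subsection{The case of general $l$}
Fix $l$ and argue by induction on $r$. The case $r=l+1$ has just been proved. For larger $r$, apply the inductive hypothesis to $\sigma^{(r-1)}$ with accuracy $\varepsilon/2$, obtaining $h'$ and $F'_t$. Let $\sigma'$ be the orthogonal projection of $\sigma-j^rh'$ to the kernel of $J^rE\to J^{r-1}E$. It is supported in $\Omega$, and on some neighborhood $N$ of $K'=F_1'(K)$ we have
\[
|\sigma-j^rh'-\sigma'|=|\sigma^{(r-1)}-j^{r-1}h'|<\varepsilon/2 .
\]
Apply the case $\star=r-1$ to $\sigma'$ and $K'$, obtaining $h''$ and $F''_t$. We take the accuracy to be at most $\varepsilon/2$, and so fine that $F''_1(K')\subset N$ and that $F_t=F_t''\circ F_t'$ satisfies (c). Then $h=h'+h''$ satisfies (a). It satisfies (b) because $|j^lh''|\leq|j^{r-1}h''|<\varepsilon/2$. This completes the reduction of Theorem \ref{linear} to Lemma \ref{local}.

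\section{The local model}\label{model}

\subsection{The formula}\label{formula}
We now prove Lemma \ref{local}. Regard $U$ as a subset of $\bR^q\times\bR^m$ and $v$ as a map to $\bR^n$. Everything will take place in a fixed compact neighborhood $L\subset U$ of $\supp v$, so we may use Euclidean norms and distances. We rescale $\alpha$ and $v$ so that $|\alpha|=1$.

The construction has three scales: a small $\delta>0$, the wavelength $\kappa=\delta^{3/2}$, and a scale $0<\eta\leq\delta$ in the parameter direction. We choose $\eta$ in Section \ref{push}, in terms of $\delta$, $K$ and $L$ alone. The constants implicit in $O(\cdot)$ do not depend on $\delta$, on $\eta$, or on the phases introduced below.

Fix a smooth function $\rho\geq0$, supported in $\{|z|\leq1,\ |x|\leq1\}$, whose translates under some lattice in $\bR^q\times\bR^m$ add up to $1$. Scaling $z$ by $\eta$ and $x$ by $\delta$ gives a partition of unity
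\[
\rho_\nu(z,x)=\rho\Big(\frac{z-z_\nu}{\eta},\frac{x-x_\nu}{\delta}\Big).
\]
We keep only the finitely many $\nu$ for which $\supp\rho_\nu$ meets $\supp v$. Put
\[
Z_\nu=\{|z-z_\nu|<2\eta\},\qquad Q_\nu=Z_\nu\times\{|x-x_\nu|<3\delta\}.
\]
For small $\delta$ the cells $Q_\nu$ lie in $L$. Each of them meets fewer than $D$ others, where $D$ depends only on the original lattice. Put $b=1/(10D)$ and fix a smooth $1$-periodic function $\gamma$ which equals $t^r/r!$ on $[b,1-b]$. Writing $\|t\|$ for the distance from $t$ to $\bZ$, we have $\gamma^{(r)}(t)=1$ whenever $\|t\|\geq b$.

Let $\alpha_\nu=\alpha(z_\nu,x_\nu)$, so that $\alpha=\alpha_\nu+O(\delta)$ on $Q_\nu$. Given phases $\theta_\nu\in\bR$, define the affine functions $u_\nu(x)=\kappa^{-1}\alpha_\nu(x-x_\nu)+\theta_\nu$ and set
\begin{equation}\label{h}
h=\kappa^r\,v\sum_\nu\rho_\nu\,\gamma(u_\nu),\qquad
\lambda=1+\sum_\nu\rho_\nu\,\big(\gamma^{(r)}(u_\nu)-1\big).
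\end{equation}

Differentiate the $\nu$-th summand of $h$ at most $r$ times with respect to $x$. In the Leibniz expansion, a term in which exactly $i$ derivatives fall on $\gamma(u_\nu)$ is $O\big((\kappa/\delta)^{r-i}\big)$. This is $O(\delta^{1/2})$ unless $i=r$, and the terms with $i=r$ make up the form $\rho_\nu\gamma^{(r)}(u_\nu)\,\alpha_\nu^r\otimes v$. At each point at most $D$ summands contribute, and $\sum\rho_\nu=1$ on $\supp v$. Hence
\begin{equation}\label{estimate}
j^rh=\lambda\sigma+O(\delta^{1/2}).
\end{equation}
The estimate is uniform in $\eta$ because no derivative is taken with respect to $z$.

\subsection{Staggering the phases}
The support of $\lambda-1$ is covered by the finitely many nonempty sets of the form
\[
W=\supp\rho_\nu\cap\{|u_\nu-k|\leq b\},\qquad k\in\bZ ,
\]
which we call \emph{walls}. A wall is a compact subset of its \emph{thickening}
\[
\widetilde W=Q_\nu\cap\{|u_\nu-k|<2b\}=Z_\nu\times B .
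\]
Here $B\subset\bR^m$ is open and convex, of diameter at most $6\delta$.

We claim that for small $\delta$ the phases can be chosen so that the thickenings are pairwise disjoint. Those with the same $\nu$ are always disjoint. If two different cells $Q_\mu$ and $Q_\nu$ meet, then $\alpha_\nu-\alpha_\mu=O(\delta)$. So $u_\nu-u_\mu$ varies on $Q_\mu\cap Q_\nu$ by $O(\delta^2/\kappa)=O(\delta^{1/2})$, which is less than $b$ for small $\delta$.

Choose the phases one after another. For each earlier $\mu$ such that $Q_\mu$ meets $Q_\nu$, require that $\|u_\nu-u_\mu\|>5b$ at one chosen point of $Q_\mu\cap Q_\nu$. Each requirement excludes an arc of length $10b=1/D$ of values of $\theta_\nu$ in $\bR/\bZ$. There are fewer than $D$ requirements, so some value remains. We then have $\|u_\nu-u_\mu\|>4b$ throughout $Q_\mu\cap Q_\nu$. A common point of two thickenings would satisfy $\|u_\nu-u_\mu\|<4b$, so the claim is proved.

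\subsection{Conclusion of the proof}\label{push}
It remains to move $K$ off the walls. We may assume that $K$ meets $L$. The function
\[
H(z,x)=\max_{|x'-x|\leq b\kappa/2}\dist\big((z,x'),K\cap L\big)
\]
is continuous, and it is positive because $K$ is thin. Choose $\eta\leq\delta$ with $3\eta<\min_LH$. This condition involves neither the cells nor the phases, so the choice can be made before they are constructed.

Consider a wall $W$ with thickening $Z_\nu\times B$, and pick $(z,x)\in W$. The closed ball of radius $b\kappa/2$ about $x$ lies in $B$. It contains a point $x_*$ such that $(z,x_*)$ is at distance more than $3\eta$ from $K\cap L$. Hence there is a small ball $B_*\subset B$ about $x_*$ such that $Z_\nu\times B_*$ misses $K$.

Choose a compact convex set $B'\subset B$ containing $x_*$ such that $W\subset Z'_\nu\times B'$, where $Z_\nu'=\{|z-z_\nu|\leq\eta\}$. Let $\chi$ be a function with compact support in $\widetilde W$ which equals $1$ on $Z'_\nu\times B'$. Let $\phi_t$ be the flow of the vector field
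\[
\chi(z,x)\,(x-x_*)\cdot\partial_x .
\]
For $t\geq0$, the map $\phi_{-t}$ acts on $Z'_\nu\times B'$ by $(z,x)\mapsto\big(z,x_*+e^{-t}(x-x_*)\big)$. For large $T$ we therefore have $\phi_{-T}(W)\subset Z_\nu\times B_*$, and so $\phi_T(K)\cap W=\varnothing$.

Define $F_t$ to be $\phi_{tT}$ on each thickening and the identity elsewhere. Since the thickenings are disjoint, this is an isotopy with compact support in $U$. It moves points by at most $6\delta$, and $F_1(K)$ misses every wall. Together with \eqref{estimate}, this proves Lemma \ref{local} once $\delta$ is small enough. Theorems \ref{linear} and \ref{main} follow. \qed

\section{Wiggling parallel to the hyperplane field}\label{parallel}

This section is a complement to Theorem \ref{main}. Call a closed set $K\subset P$ \emph{tame} if it is locally contained in the union of the zero sets of finitely many smooth functions $g_j$ whose differentials $d_xg_j$ along $M$ vanish nowhere. Tame sets are thin, and isotopies preserve tameness. A fibered polyhedron of positive codimension is tame. Indeed, by general position no tangent space to one of its closed simplices contains the tangent space to the fibre $z\times M$.

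\begin{proposition}
If $\star=\,\perp$ and $K$ is tame, then in Theorem \ref{main} we can also arrange that $(F^z_t)^*\tau_z$ is $C^0$-close to $\tau_z$ for all $z$ and $t$.
\end{proposition}

\begin{proof}
It suffices to achieve this in Lemma \ref{local}, with arbitrary accuracy, when $\tau=\ker\alpha$ on $U$. For then, at the $i$-th step of Section \ref{sum}, where $G_t^{i-1}$ is already fixed, we can also require $(G^i_t)^*\tau$ to be $\varepsilon_i$-close to $(G^{i-1}_t)^*\tau$. These errors add up just as the displacements do. We keep the formula \eqref{h} and the choice of phases, we take $\eta=\delta^2$, and we modify only Section \ref{push}.

Apply Taylor's formula to the functions $g_j$, finitely many of which suffice over $L$. For small $\delta$ it shows that the projection of $K\cap Q_\nu$ to $\bR^m$ lies within distance $O(\delta^2)$ of a union of $S$ affine hyperplanes, with $S$ independent of $\delta$ and $\nu$.

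Fix a wall $W$, with indices $\nu$ and $k$. Take orthonormal coordinates $(y_1,y')$ centered at $x_\nu$ with $dy_1=\alpha_\nu$, and rescale them to
\[
w_1=(u_\nu-k)/b,\qquad w'=y'/\delta .
\]
Let $Y=\{|w_1|\leq1,\ |w'|\leq1\}$, so that $W\subset Z'_\nu\times Y$. On the interior of $2Y$ we have $|y_1|\leq\delta+3b\kappa\leq2\delta$ and $|y'|<2\delta$. Hence $Z_\nu\times\operatorname{int}(2Y)\subset\widetilde W$.

In the coordinates $w$, the projection of $K\cap Q_\nu$ lies within $O(\delta^2/\kappa)=O(\delta^{1/2})$ of $S$ hyperplanes. Comparing volumes, we find $c>0$, depending only on $S$ and $m$, and a point $w_*\in Y$ at distance at least $2c$ from all of them. So for small $\delta$ the set $Z_\nu\times\{w\in Y:|w-w_*|<c\}$ misses $K$.

Fix once and for all a function $\chi(w)$ with compact support in $\operatorname{int}(2Y)$ and equal to $1$ on $Y$. Let $\Phi_t$ be the time $t$ flow of $\chi\,(w_1-w_{*1})\,\partial_{w_1}$ followed by the time $t$ flow of $\chi\,(w'-w_*')\cdot\partial_{w'}$. For $t\geq0$, the map $\Phi_t^{-1}$ acts on $Y$ as the homothety with center $w_*$ and ratio $e^{-t}$. Fix $T$ with $e^{-T}\operatorname{diam}Y<c$, and a function $\zeta:Z_\nu\to[0,1]$ with compact support which equals $1$ on $Z'_\nu$. On $\widetilde W$ we use $F^z_t=\Phi_{tT\zeta(z)}$. As before, $F_1(K)$ misses $W$.

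The first of the two flows maps each line parallel to the $w_1$-axis to itself, preserving its orientation, and the second does not change $w_1$. Hence $a=\partial(w_1\circ\Phi_t)/\partial w_1$ is positive. The triple $(w_*,t,w)$ ranges over the fixed compact set $Y\times[0,T]\times2Y$. So $a$ is bounded away from zero and $d\Phi_t$ is bounded, uniformly in $\delta$. In the coordinates $y$ this gives
\[
(F^z_t)^*dy_1=a\,dy_1+O(\kappa/\delta),\qquad dF^z_t=O(\delta/\kappa).
\]
Since $\alpha=dy_1+O(\delta)$ on $Q_\nu$, we conclude that
\[
(F^z_t)^*\alpha=a\,\alpha+O(\kappa/\delta+\delta^2/\kappa)=a\,\alpha+O(\delta^{1/2}).
\]
Thus the angle between $(F^z_t)^*\tau_z$ and $\tau_z$ is $O(\delta^{1/2})$.
\end{proof}

\begin{thebibliography}{CEM24}

\bibitem[A91]{A91} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem[AG18]{AG18} D. \'Alvarez-Gavela, \emph{Refinements of the holonomic approximation lemma}, Algebr. Geom. Topol. 18 (2018), 2265--2303. Theorem numbers refer to arXiv:1605.07258.

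\bibitem[CEM24]{CEM24} K. Cieliebak, Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, second edition, Graduate Studies in Mathematics 239, Amer. Math. Soc., 2024.

\bibitem[DS17]{DS17} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem[EM97]{EM97} Y. Eliashberg and N. Mishachev, \emph{Wrinkling of smooth mappings and its applications I}, Invent. Math. 130 (1997), 345--369.

\bibitem[EM01]{EM01} Y. Eliashberg and N. Mishachev, \emph{Holonomic approximation and Gromov's $h$-principle}, arXiv:math/0101196.

\bibitem[F12]{F12} G. Francos, \emph{The Luzin theorem for higher-order derivatives}, Michigan Math. J. 61 (2012), 507--516.

\bibitem[G86]{G86} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[MT21]{MT21} P. Massot and M. Theilli\`ere, \emph{Holonomic approximation through convex integration}, arXiv:2107.04344.

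\bibitem[S98]{S98} D. Spring, \emph{Convex integration theory}, Monographs in Mathematics 92, Birkh\"auser, 1998.

\bibitem[T19]{T19} M. Theilli\`ere, \emph{Convex integration theory without integration}, arXiv:1909.04908.

\end{thebibliography}

\end{document}
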